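\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sisyphus dynamics through the singularities of time crystal Lagrangians: the sharp zero mass limit and a Painlev\'e II instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time crystal Lagrangians arise formally from Sisyphus dynamics when a mass $\mu$ tends to zero, but the derivation fails at the cusps of the branched Hamiltonian. We prove that the limit exists through these cusps, for any number of degrees of freedom and any superlinear potential with positive definite Hessian. The limit obeys the time crystal equation, interrupted by explicit jumps in position. The error has the sharp order $\mu\log(1/\mu)$, and its leading term is an explicit Hamiltonian vector field. We then show that the limit ceases to exist when the neglected inertia of the second coordinate is restored. After the first jump there is a continuum of limiting motions, each with an extra force whose strength is given by the connection formulas of the second Painlev\'e equation.
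\end{abstract}

\noindent{\bf Math Subject Classification Number:} 34E15, 34M55, 70H11, 70K70.

\section{Introduction}

A classical time crystal is a conservative system that keeps moving at its lowest energy. The basic example, due to Shapere and Wilczek \cite{SW1}, is
$$L=\tfrac1{12}\dot y^4-\tfrac12\dot y^2-V(y),\qquad (\dot y^2-1)\ddot y=-V'(y).$$
The equation degenerates at $\dot y=\pm1$, where the multivalued Hamiltonian has cusps. These are the velocities that minimize the energy, and nearby solutions reach them in finite time. A description of the time crystal must therefore say what happens there.

Several prescriptions exist. Pugliese and Vinogradov \cite{PV} postulated a transition principle: the system jumps along a characteristic of the singular hypersurface to a point of equal energy, and continues along every trajectory issuing from it. Other authors confine the motion to the singular set \cite{FPZ}, or select branches by comparing actions \cite{TH}. One can also make the Hamiltonian single valued, but the singularity then reappears in the Poisson bracket \cite{Na}.

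Shapere and Wilczek \cite{SW2} instead embedded the model in the motion of a planar charge with a small mass $\mu$ in the $x$ direction and no mass in the $y$ direction. They took the limit $\mu\to0$ formally, observed rapid resets of $y$ numerically, and named the phenomenon Sisyphus dynamics. Guha and Ghose-Choudhury \cite{GG} extended the formal limit to a family of one-dimensional Lagrangians. For $V=y^2/2$ they related it to a Li\'enard-II equation and described the duality by Dirac brackets.

\subsection{Motivation, result and organization}

The limit in \cite{SW2,GG} involves a division by a function that vanishes at the cusps, so it says nothing beyond the first reset. Our aim is to prove the limit through the resets, to find its exact error, and to decide whether the missing mass matters.

We consider Sisyphus dynamics with $x$ in an open set $\Omega\subset\R^n$ and $y\in\R^n$:
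\begin{equation}\label{S}
\mu\ddot x=Df(x)^T\dot y-\nabla g(x),\qquad Df(x)\dot x=-\nabla V(y).
\end{equation}
All functions are smooth. As in \cite{GG}, $\nabla g=Df^Th$ for a map $h:\Omega\to\R^n$. We assume that $V''$ is positive definite and that $V(y)/|y|\to\infty$ as $|y|\to\infty$, and we write $W$ for the Legendre transform of $V$. Outside $\Sigma=\{\det Df=0\}$, the system with $\mu=0$ is
\begin{equation}\label{S0}
Df(x)\dot x=-\nabla V(y),\qquad \dot y=h(x).
\end{equation}
It is Hamiltonian, with energy $E=g+V$ and canonical variables $y$ and $p=f(x)$. We write $\mathbb X_A=\partial_pA\cdot\partial_y-\partial_yA\cdot\partial_p$.

Call $x\in\Sigma$ a \emph{fold} if $\ker Df(x)$ is spanned by one unit vector $e$ and
$$b=\ell\cdot D^2f(x)(e,e)\ne0,$$
where $\ell$ is a unit normal to the range of $Df(x)$. We orient $\ell$ so that $b>0$. For $n=1$ a fold is a simple zero of $f'$.

Suppose that a solution of \eqref{S0} tends to $(x_*,y_-)$, where $x_*$ is a fold and $\ell\cdot\nabla V(y_-)>0$. A \emph{reset} replaces $y_-$ by the unique point
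\begin{equation}\label{jump}
y_+=y_--a\ell,\qquad a>0,\qquad V(y_+)=V(y_-),
\end{equation}
and continues with the solution that leaves $(x_*,y_+)$ on the other side of $\Sigma$. Put $c_\pm=\mp\,\ell\cdot\nabla V(y_\pm)>0$. A \emph{broken solution} on $[0,T]$ consists of finitely many arcs of \eqref{S0} joined by resets, with $x(0),x(T)\notin\Sigma$. If it starts at $z=(x,y)$, we denote its end point by $\phi^T(z)$ and set
\begin{equation}\label{Gamma}
\Gamma_T(z)=\sum_{\text{resets}}\frac{c_-+c_+}{4b}.
\end{equation}
The flow of \eqref{S} is denoted by $\phi_\mu^t=(x_\mu(t),y_\mu(t))$.

\begin{prop}\label{P1}
\begin{enumerate}
\item For $\mu>0$ the system \eqref{S} is equivalent to the Li\'enard type equation \eqref{Lie} for $x$. This equation has a smooth single valued Hamiltonian on all of $\Omega\times\R^n$. Where $h$ is invertible, \eqref{S0} is the Euler--Lagrange equation of $K(\dot y)-V(y)$, with $K(h(x))=h(x)\cdot f(x)-g(x)$.

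\item Let a broken solution on $[0,T]$ start at $z_0$. On a neighbourhood of $z_0$ the map $\phi^T$ is smooth and symplectic, and in every $C^m$ norm
\begin{equation}\label{main}
\phi_\mu^T=\phi^T-\mu\log(1/\mu)\,D\phi^T\,\mathbb X_{\Gamma_T}+O(\mu).
\end{equation}
The logarithmic term is nonzero if there is exactly one reset, or if $n=1$ and there is at least one. Moreover $\sup_{[0,T]}|x_\mu-x|=O\big((\mu\log(1/\mu))^{1/2}\big)$.

\item Let $\Omega=\R^n$, let $g\to\infty$ at infinity, and let $f$ be real analytic with $\det Df\not\equiv0$. Let $N$ be the set of points of $\Sigma$ that are not folds, and assume that $f(N)$ has $(n-1)$-dimensional Hausdorff measure zero. Then for almost every $z_0$ the broken solution exists for all $t\ge0$, so that \eqref{main} holds at every time $T$ other than the reset times.
\end{enumerate}
\end{prop}

The rule \eqref{jump} is the transition principle of \cite{PV} for these Lagrangians. Here it is derived, and one of the two outgoing branches is selected. When $g=0$ and $V=|y|^2/2$, equation \eqref{S} describes geodesics on a manifold that is being flattened. Convergence of such geodesics to billiard trajectories was proved by Kourganoff \cite{Ko} and Giannetto \cite{Gi}. Smooth convergence for steep potential walls is proved in \cite{RRT}. Those results do not cover a general $V$ or give the expansion \eqref{main}.

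An actual planar charge has inertia in both directions. For $n=1$ it obeys
\begin{equation}\label{C}
\mu\ddot x=f'(x)\dot y-g'(x),\qquad \mu\ddot y=-f'(x)\dot x-V'(y).
\end{equation}
It is remarked in \cite{SW2} that the second mass is inessential for a suitable range of initial data. We show that after the first reset it changes the motion at leading order, even for data taken exactly from the time crystal. By translations and a reflection of $y$ we may put the fold at $x=0$, with $f(0)=0$ and $b=f''(0)>0$.

\begin{prop}\label{P2}
Let a solution $(x,y)$ of \eqref{S0} reach $(0,y_-)$ at time $t_*$, with $c_->0$, and put $\gamma=c_-/c_+$. Fix $t_0<t_*$ sufficiently close to $t_*$. Let $(x_\mu,y_\mu)$ solve \eqref{C} with the same position and velocity as $(x,y)$ at $t_0$. Then $(x_\mu,y_\mu)\to(x,y)$ locally uniformly on $[t_0,t_*)$.

There is a continuous function $\theta(\mu)$, with $|\theta(\mu)|\to\infty$ as $\mu\to0$, which has the following property. Let $\mu_j\to0$ and $\theta(\mu_j)\to\theta$ modulo $2\pi$, with $\sin\theta\ne0$. Then $(x_{\mu_j},y_{\mu_j})$ converges, locally uniformly on some interval $(t_*,t_*+\tau)$, to the solution of
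\begin{equation}\label{new}
f'(x)\dot x=-V'(y),\qquad \dot y=h(x)+J_\theta\frac{f''(x)}{|f'(x)|}
\end{equation}
that leaves $(0,y_+)$ on the side $\sgn x=-\sgn\sin\theta$. Here
\begin{equation}\label{J}
J_\theta=\frac{2c_+}{\pi b}\,\log\frac{2^{\gamma-1}}{\sqrt{2^\gamma-1}\;|\sin\theta|}.
\end{equation}
In particular there is no limit after $t_*$. Both sides, and all values $J_\theta\ge J_{\pi/2}$, occur along suitable sequences.
\end{prop}

The role of Painlev\'e II in slow passage through a pitchfork bifurcation is well known \cite{Ma,IT,Kr}. In \eqref{C} two such passages are joined by a fast flight along the line $f'=0$, and the action they create contributes to the limiting energy.

The {\bf organization} is as follows. Section 2 treats the Li\'enard equation. Sections 3 and 4 prove parts 2 and 3 of Proposition \ref{P1}, with examples in Section 4.1. Section 5 proves Proposition \ref{P2}.

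\section{The Li\'enard type equation and its Hamiltonian}

The maps $\nabla V$ and $\nabla W$ are inverse diffeomorphisms of $\R^n$. The second equation of \eqref{S} therefore says that $y=\nabla W(-Df\,\dot x)$. Substitution in the first gives
\begin{equation}\label{Lie}
(\mu I+Df^TW''Df)\,\ddot x+Df^TW''D^2f(\dot x,\dot x)+\nabla g=0,
\end{equation}
with $W''$ evaluated at $-Df\,\dot x$. For $n=1$ and $V=y^2/2$ this is the Li\'enard-II equation of \cite{GG}. Consider
\begin{equation}\label{R}
R_\mu(x,\dot x)=\tfrac\mu2|\dot x|^2+W(-Df(x)\dot x)-g(x).
\end{equation}
Its momentum is $P=\mu\dot x-Df^Ty$, and $\partial_xR_\mu=-(\frac{d}{dt}Df)^Ty-\nabla g$. Its Euler--Lagrange equation is thus the first equation of \eqref{S}. For $\mu>0$ it is superlinear in $\dot x$, with positive definite Hessian. Hence it has the smooth Hamiltonian
\begin{equation}
H_\mu(x,P)=g(x)+\min_{y}\Big\{\frac{|P+Df(x)^Ty|^2}{2\mu}+V(y)\Big\},
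\end{equation}
whose value on a solution is $\frac\mu2|\dot x|^2+g+V$.

Outside $\Sigma$ the matrix multiplying $\ddot x$ in \eqref{Lie} is invertible also for $\mu=0$. There $(x,y)$ are coordinates on the phase space, and the vector field is smooth in $\mu\ge0$. At $\mu=0$ we have $P\cdot dx=-y\cdot dp$, so the symplectic form is $dp\wedge dy$.

Finally, differentiate $K(h(x))=h\cdot f-g$ and use $\nabla g=Df^Th$. This gives $\nabla K(h(x))=f(x)$, so \eqref{S0} reads $\frac{d}{dt}\nabla K(\dot y)=-\nabla V(y)$. Part 1 is proved. Every smooth $K$ arises in this way, from $h(x)=x$, $f=\nabla K$ and $g=x\cdot\nabla K-K$.

Convexity of $V$ is what makes \eqref{S} a regularization. For $n=1$, the linear equations for $(\ddot x,\dot y)$ have determinant $\mu V''+f'^2$. If $V''<0$ somewhere, this determinant vanishes near each fold for all small $\mu$.

\section{Sisyphus dynamics near a fold}

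Write $\delta=\mu\log(1/\mu)$. The idea is to use a coordinate transverse to $\Sigma$ as the time, after a rescaling that makes the Lagrangian regular uniformly in $\mu$.

\subsection{A regular form of the equations}

By Whitney's normal form for folds \cite{GoGu}, there are local coordinates $x=x(s,u)$, with $s\in\R^{n-1}$ and $u\in\R$, and a local diffeomorphism $\Psi$ such that
$$f(x(s,u))=\Psi(s,u^2/2).$$
Subscripts denote derivatives, and $\Psi_n$ is the derivative in the last argument. We orient $u$ so that the given solution arrives from $u<0$. Put
$$r=\sqrt{u^2+\mu},\qquad \alpha=u/r,\qquad v=r\dot u.$$
Since $\mu/r^2=1-\alpha^2$ and $u\dot u=\alpha v$, the Lagrangian \eqref{R} becomes
\begin{equation}\label{calR}
\mathcal R=\frac{1-\alpha^2}{2}\,|r\,x_s\dot s+x_uv|^2+W(-\Psi_s\dot s-\alpha v\Psi_n)-g,
\end{equation}
with all coefficients evaluated at $u=r\alpha$.

Regard $r$ and $\alpha$ as independent parameters. Then $\mathcal R$ is smooth for small $r\ge0$ and $-1\le\alpha\le1$. It is superlinear in $(\dot s,v)$, with positive definite Hessian. Indeed, for $\alpha\ne0$ the second term alone has these properties. For $\alpha=0$ the second term controls $\dot s$ and the first controls $v$. So $\mathcal R$ has a smooth Legendre transform $\mathcal H(s,\sigma,\eta;r,\alpha)$, where $\sigma=\partial_{\dot s}\mathcal R$ and $\eta=\partial_v\mathcal R$. The momentum conjugate to $u$ is $r\eta$.

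At $u=0$ we have $x_u=\kappa e$ with $\kappa\ne0$, and $\ell\cdot\Psi_s=0$. Differentiating the normal form twice in $u$ gives $\ell\cdot\Psi_n=\kappa^2b$. Since $-\nabla V(y)=\dot p=\Psi_s\dot s+\alpha v\Psi_n$, at $r=0$ we obtain
\begin{equation}\label{rel}
\sigma=-\Psi_s^Ty,\qquad -\ell\cdot\nabla V(y)=\kappa^2b\,\alpha v.
\end{equation}
The incoming state has $\alpha=-1$, and therefore $v=c_-/(\kappa^2b)>0$.

As a function of $\eta$, $\mathcal H$ is strictly convex and superlinear, with derivative $v$. At $r=0$ its minimum is
$$\sup_{\dot s}\{\sigma\cdot\dot s-W(-\Psi_s\dot s)\}+g,$$
which does not depend on $\alpha$. The incoming energy exceeds this minimum, because $v>0$ at $\alpha=-1$. Hence, for \emph{every} $\alpha\in[-1,1]$, the equation $\mathcal H=E$ has exactly one root
$$\eta=\eta(s,\sigma,E;r,\alpha)$$
with $v>0$. By the implicit function theorem it is smooth for $(s,\sigma,E)$ near the incoming values, for small $r$, and for all $|\alpha|\le1$.

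Since $\dot u=v/r>0$, we may take $u$ as the time. Let $Z=(s,\sigma,t,E)$, and for a function $A(s,\sigma,E)$ put $\mathbb Y_A=(A_\sigma,-A_s,-A_E,0)$. This is the Hamiltonian vector field of $A$ for the form $d\sigma\wedge ds-dE\wedge dt$. Hamilton's equations become
\begin{equation}\label{red}
\frac{dZ}{du}=-r\,\mathbb Y_{\eta(\,\cdot\,;\,r,\,u/r)}(Z),\qquad |u|\le u_0,
\end{equation}
where $u_0>0$ is small and independent of $\mu$.

For $\mu=0$ we have $r=|u|$ and $\alpha=\sgn u$. The right side of \eqref{red} is then continuous in $u$ and smooth in $Z$, so solutions cross $u=0$ uniquely. By \eqref{rel}, continuity of $\sigma$ means that the jump of $y$ is parallel to $\ell$. Continuity of $E$ means that $V(y)$ is preserved. Also $\ell\cdot\nabla V$ changes sign with $\alpha$. The crossing is therefore exactly the reset \eqref{jump}.

Let $\Phi_u$ be the flow of \eqref{red} from $0$ to $u$ for $\mu=0$. It is smooth in $Z$ and symplectic. Together with the regular motion outside $|u|<u_0$, this shows that $\phi^T$ is smooth and symplectic. It also shows that the value of $Z$ at $u=0$ is a symplectic coordinate system for the initial point $z$. In these coordinates $\mathbb X_A=\mathbb Y_A$.

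\subsection{The logarithmic correction}

Put $\Delta=r-|u|$. Then $0\le\Delta\le\mu/r$ and $1-|\alpha|=\Delta/r$. For $\pm u>0$, Taylor's formula gives
\begin{equation}\label{taylor}
r\,\eta(\,\cdot\,;r,\alpha)-|u|\,\eta(\,\cdot\,;|u|,\pm1)=\Delta A_\pm+O\big(r\Delta+\Delta^2/r\big)
\end{equation}
in every $C^m$ norm in $Z$, where $A_\pm=(\eta-\alpha\,\partial_\alpha\eta)|_{r=0,\,\alpha=\pm1}$. The remainder is $O(\mu+\mu^2/r^3)$, so its integral over $|u|\le u_0$ is $O(\mu)$. On the other hand,
\begin{equation}\label{log}
\int_0^{u_0}\big(\sqrt{u^2+\mu}-u\big)\,du=\tfrac14\delta+O(\mu).
\end{equation}

To compute $A_\pm$, use $\partial_\alpha\mathcal H=-\partial_\alpha\mathcal R$ and $\partial_\eta\mathcal H=v$. At $r=0$, formula \eqref{calR} gives
$$\eta=(1-\alpha^2)\kappa^2v-\alpha\Psi_n\cdot y,\qquad
\partial_\alpha\eta=\frac{\partial_\alpha\mathcal R}{v}=-\alpha\kappa^2v-\Psi_n\cdot y.$$
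Thus $\eta-\alpha\partial_\alpha\eta=\kappa^2v$, and \eqref{rel} yields $A_\pm=c_\pm/b$.

Write the solution of \eqref{red} for $\mu>0$ as $Z(u)=\Phi_u(\zeta(u))$. Since $\Phi_u=\mathrm{id}+O(|u|)$ in every $C^m$ norm, \eqref{taylor} gives
$$\frac{d\zeta}{du}=-\Delta\,\mathbb Y_{A_\pm}(\zeta)+O\big(r\Delta+\Delta^2/r\big),\qquad \pm u>0.$$
The $C^m$ norm of the right side has integral $O(\delta)$. Gronwall's inequality, applied also to the variational equations, shows that the flow of this equation is $\mathrm{id}+O(\delta)$ in $C^m$. We insert this estimate in the right side and use \eqref{log} and $\delta^2=O(\mu)$. The map from $\zeta(-u_0)$ to $\zeta(u_0)$ is then
\begin{equation}\label{kick}
\mathrm{id}-\delta\,\mathbb Y_\Gamma+O(\mu),\qquad \Gamma=\frac{c_-+c_+}{4b}.
\end{equation}

The maps from time $0$ to the section $u=-u_0$, and from $u=u_0$ to time $T$, are smooth in $\mu\ge0$. They contribute $O(\mu)$. This proves \eqref{main} for one reset. For several resets, divide $[0,T]$ into intervals containing one each and compose the expansions. The limiting maps are symplectic, so they pull back each $\mathbb X_\Gamma$ to the Hamiltonian vector field of $\Gamma$ regarded as a function of $z$. The corrections therefore add up to $\mathbb X_{\Gamma_T}$.

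When $E$ varies at fixed $(s,\sigma)$, the points $y_\pm$ move parallel to $\ell$, with $\partial_Ey_\pm=\mp\ell/c_\pm$. Hence
\begin{equation}\label{delay}
\partial_E\Gamma=\frac1{4b}\Big(\frac{\ell\cdot V''(y_-)\ell}{c_-}+\frac{\ell\cdot V''(y_+)\ell}{c_+}\Big)>0.
\end{equation}
So $\mathbb X_{\Gamma_T}\ne0$ for a single reset. If $n=1$, each term of $\Gamma_T$ is a function of $E$ alone with positive derivative, and again $\mathbb X_{\Gamma_T}\neq0$.

Finally, the solutions $Z(u)$ for $\mu>0$ and for $\mu=0$ differ by $O(\delta)$, uniformly in $u$. For the latter $dt/du=|u|/v$, so $|u-u'|^2\le C|t(u)-t(u')|$. At equal times the two values of $u$, and hence of $x$, therefore differ by $O(\delta^{1/2})$. Part 2 is proved.

\section{Global existence of broken solutions}

We now prove part 3. Fix $T$ and a compact invariant set $\mathcal K=\{g+V\le E_0\}$. The invariant measure $dm=dp\,dy=|\det Df|\,dx\,dy$ has the same null sets as Lebesgue measure. We use two standard properties of a real analytic $f$ with $\det Df\not\equiv0$. On a compact set, $\Sigma$ has finite $(n-1)$-dimensional measure, and the number of regular preimages of a point is bounded.

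\smallskip
\noindent\emph{Resets do not accumulate.} In terms of the time $t$ of a reset and its incoming state, $dm=dt\,dF$. Here $dF=c_-\,dA(p)\,dy$, and $dA$ is the area on the image of the folds, counted with multiplicity. The total flux $F$ in $\mathcal K$ is finite. A time and an incoming state determine the initial point, by backward uniqueness. Hence the integral over $\mathcal K$ of the number of resets before time $T$ is at most $TF$. This number is therefore finite almost everywhere.

\smallskip
\noindent\emph{Other singularities are avoided.} In the $(y,p)$ space let
$$\mathcal N=(\R^n\times f(N))\cup\{(y,f(x)):\ x\text{ a fold},\ \ell\cdot\nabla V(y)=0\}.$$
The second set is a countable union of manifolds of dimension $2n-2$. So $\mathcal N$ has $(2n-1)$-dimensional measure zero.

Along any arc in $\mathcal K$ the velocity $(\dot y,\dot p)=(h,-\nabla V)$ is bounded by a constant $C$. If the arc ends at a finite time, $(y,p)$ has a limit $(y_1,p_1)$. Suppose that this limit is not in $\mathcal N$. Then $f^{-1}(p_1)$ consists of regular points and folds, so it is discrete, and $x(t)$ converges to one of them. The solution continues, regularly or by a reset.

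It remains to show that almost no arc ends in $\mathcal N$. We use a standard covering argument, cf.\ \cite{Ai}. Consider first arcs that end at a time in $[t_1,T]$, with $t_1>0$. Cover $\mathcal N$ by balls of radii $r_i<t_1$, with $\sum r_i^{2n-1}$ arbitrarily small. An arc ending in the $i$th ball spends a time at least $r_i$ in the concentric ball of radius $(1+C)r_i$. The part of $\mathcal K$ lying over that ball has measure $O(r_i^{2n})$. By invariance of $m$ and Fubini's theorem, the initial points of these arcs have measure $O(Tr_i^{2n-1})$. Summing over $i$, and then letting $t_1\to0$, we get a null set. Later arcs are reduced to first arcs by restarting at a rational time, since $\phi^t$ is a local diffeomorphism. Part 3 is proved.

\subsection{Some cases}

{\bf Case 1: periods.} Let $n=1$, and consider a closed broken orbit of energy $E$ and period $\mathcal T_0(E)$. Then $\mathbb X_{\Gamma_T}=\Gamma_T'(E)\mathbb X_E$, so the correction in \eqref{main} is a delay. The nearby orbit of \eqref{S} with the same energy is closed, and by \eqref{delay} its period is
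\begin{equation}\label{period}
\mathcal T_\mu(E)=\mathcal T_0(E)+\mu\log\frac1\mu\sum_{\text{resets}}\frac1{4|f''(x_*)|}\Big(\frac{V''(y_-)}{|V'(y_-)|}+\frac{V''(y_+)}{|V'(y_+)|}\Big)+O(\mu).
\end{equation}

\noindent{\bf Case 2: the Lagrangians of \cite{GG}.} All four families have $f=x^3/3-x$, with folds $x=\pm1$ and $b=2$. Parts 1 and 2 apply on any interval where $h$ is smooth. For $h(x)=x$, $g=x^4/4-x^2/2$ and $V=y^2/2$, we have $c_\pm=\sqrt{2E+1/2}$. When $-1/4<E<0$ there are two resets per period, and
$$\mathcal T_\mu(E)=\mathcal T_0(E)+\frac{\mu\log(1/\mu)}{\sqrt{8E+2}}+O(\mu).$$
When $E>0$ there are four, and the correction doubles.

\smallskip
\noindent{\bf Case 3: the $n$-dimensional time crystal.} Let $K(\dot y)=|\dot y|^4/12-|\dot y|^2/2$ and $n\ge2$. Then $f=(|x|^2/3-1)x$ and $g=|x|^4/4-|x|^2/2$. The folds form the sphere $|x|=1$, with $\ell=x$ and $b=2$. The set $N$ is the sphere $|x|=\sqrt3$, and $f(N)=\{0\}$. Thus all of Proposition \ref{P1} applies. At each reset the particle is thrown back along its direction of motion, to the other point of that line with the same potential energy.

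\section{A modified Sisyphus system and the second Painlev\'e equation}

We turn to \eqref{C}, and drop the subscript $\mu$ from its solution. The energy $E_\mu=\frac\mu2(\dot x^2+\dot y^2)+g+V$ is conserved and equals $g(0)+V(y_-)+O(\mu)$. In particular $y$ is bounded while $x$ is near $0$. With $p=\mu\dot y+f(x)$, the system becomes
\begin{equation}\label{Cp}
\mu^2\ddot x=f'(x)\big(p-f(x)-\mu h(x)\big),\qquad \mu\dot y=p-f(x),\qquad \dot p=-V'(y).
\end{equation}
We work in a small interval $|x|\le a$, on which $f$ is comparable to $x^2$ and $f'$ to $x$. For $p>0$ the particle gyrates on one side of the line $x=0$. For $p<0$ it oscillates across that line. We control an adiabatic invariant in each regime, and then match the two.

\subsection{Two adiabatic invariants}

For $p>0$ define $X$ by $f(X)=p$ and $\sgn X=\sgn x$. Put
$$\lambda=|X|,\qquad \eps=\mu^{1/2}\lambda^{-3/2},\qquad v_d=-\frac{V'(y)}{f'(x)}+ih(x),$$
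$$w=\dot x+i\dot y-v_d,\qquad J=\frac{\mu|w|^2}{2|f'(X)|}.$$
Here $v_d$ is the velocity prescribed by \eqref{S0}, and $J$ is the magnetic moment of guiding centre theory. We need an estimate that remains valid close to $f'=0$.

\begin{lem}\label{L1}
Given $M$, there are $\eps_0,C>0$ with the following property. Consider a time interval on which $p>0$, $|x|,|X|\le a$, $\eps\le\eps_0$, $J\le M$ and $|V'(y)|\ge\frac12\min c_\pm$. On it $J$ varies by at most $C\max\eps$, and
\begin{equation}\label{en}
x-X=O(\eps\lambda),\qquad V(y)+g(X)+J|f'(X)|=E_\mu+O(\eps\lambda).
\end{equation}
\end{lem}

\begin{proof}
We have $\mu=\eps^2\lambda^3$, so $J\le M$ gives $w=O(1/(\eps\lambda))$. Then $f(X)-f(x)=\mu(\im w+h)=O(\eps\lambda^2)$, whence $x-X=O(\eps\lambda)$. It follows that $B=f'(x)$ has modulus comparable to $\lambda$. The derivatives of $v_d$ of order $j\ge0$ are $O(\lambda^{-1-j})$. Also $\dot x,\dot y=O(1/(\eps\lambda))$ and $\dot X=-V'(y)/f'(X)=O(1/\lambda)$. The kinetic energy is $\frac\mu2|w+v_d|^2=J|f'(X)|+O(\eps\lambda)$, which proves \eqref{en}.

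Equations \eqref{C} read
$$\mu\dot w=-iBw-\mu\dot v_d,\qquad \dot v_d=Dv_d\,(w+v_d),$$
where $Dv_d$ is the Jacobian, acting real-linearly on $\mathbb C$. The quadratic form $\re(\bar w\,Dv_d\,w)$ is $\frac12|w|^2\operatorname{div}v_d$ plus the real part of a multiple of $w^2$. Since $\operatorname{div}v_d=V'(y)f''(x)/f'(x)^2$, we find
$$\dot J=JV'(y)\Big[\frac{f''(X)}{f'(X)^2}-\frac{f''(x)}{f'(x)^2}\Big]-\frac{\mu\re(\bar w\,Dv_d\,v_d)}{|f'(X)|}-\re(\mu Aw^2).$$
Here $A(x,y,X)=O(\lambda^{-3})$, with first derivatives $O(\lambda^{-4})$. The first two terms are $O(\eps/\lambda^2)$. For the third, the equation for $w$ gives
$$\mu Aw^2=\frac{d}{dt}\Big(\frac{i\mu^2Aw^2}{2B}\Big)-\mu^2w^2\frac{d}{dt}\Big(\frac{iA}{2B}\Big)+\frac{i\mu^2Aw\dot v_d}{B}.$$
The quantity in the first bracket is $O(\eps^2)$, and the last two terms are $O(\eps/\lambda^2)$. Now $\lambda$ is monotone, and $|dt|\le C\lambda\,|d\lambda|$. Hence $\int\eps\lambda^{-2}dt\le C\int\eps\,|d\lambda|/\lambda\le C\max\eps$.
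\end{proof}

Suppose that $J<M/2$ initially and that $y$ starts near $y_-$ or $y_+$. If $a$ and $\eps_0$ are small, the conclusions keep $J<M$, $|x-X|<\lambda/2$ and $y$ near $y_\pm$. By continuity, the lemma then applies as long as $\eps\le\eps_0$ and $\lambda\le a/2$.

For $p<0$ put $\lambda=|p|^{1/2}$, again $\eps=\mu^{1/2}\lambda^{-3/2}$, and
$$\mathcal E=\tfrac12\mu^2\dot x^2+\lambda^2f(x)+\tfrac12f(x)^2+\mu\big(g(x)-g(0)\big),\qquad I=\frac{\mathcal E}{\mu\lambda\sqrt b}.$$

\begin{lem}\label{L2}
Given $M$, there are $\eps_0,C>0$ with the following property. On a time interval where $p<0$, $|x|\le a$, $\eps\le\eps_0$ and $I\le M$, we have $x=O(\eps\lambda)$, and $I$ varies by at most $C\max\eps+C\int dt/\lambda$.
\end{lem}

\begin{proof}
The energy bound gives $\lambda^2\le\mu|\dot y|=O(\mu^{1/2})$. Since $g'(0)=0$ and $\mu=\eps^2\lambda^3$, the quantity $\mathcal E$ is comparable to $\mu^2\dot x^2+\lambda^2x^2$. Thus $x=O(\eps\lambda)$, $\mu\dot x=O(\eps\lambda^2)$ and $x\dot x=O(1)$. From \eqref{Cp} we get $\dot{\mathcal E}=-\dot pf$ and, using $xf'=2f+O(x^3)$,
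$$\mathcal E-2\lambda^2f=\tfrac12\frac{d}{dt}(\mu^2x\dot x)+O(\lambda^2|x|^3+x^4+\mu x^2).$$
The remainder is $O(\eps^3\lambda^4)$. Therefore
$$\dot I=\frac{\dot p\,(\mathcal E-2\lambda^2f)}{2\sqrt b\,\mu\lambda^3}=\frac{\mu\dot p}{4\sqrt b\,\lambda^3}\,\frac{d}{dt}(x\dot x)+O\Big(\frac{|\dot p|\,\eps}{\lambda^2}\Big).$$
Integrate the first term by parts. The boundary terms are $O(\eps^2)$. Since $\ddot p=-V''\dot y=O(\lambda^2/\mu)$, the new integrand is $O(1/\lambda+|\dot p|\eps^2/\lambda^2)$. Finally $\dot y<0$, so $\ddot p>0$ and $p$ has at most two intervals of monotonicity. On each of them $\int|\dot p|\eps\lambda^{-2}dt\le C\max\eps$.
\end{proof}

\subsection{The transition layers}

Near $p=0$, with $y$ near $y_\pm$, put $c=c_\pm$ and
$$k=k_\pm=(\mu^2c^2/b)^{1/3},\qquad p=k\xi,\qquad x=2(k/b)^{1/2}U(\xi).$$
Then $\eps$ is comparable to $|\xi|^{-3/4}$ in both regimes. On bounded sets of $(\xi,U,U')$, equations \eqref{Cp} give
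$$\frac{dy}{d\xi}=O(\mu^{1/3}),\qquad \frac{V'(y)^2}{c^2}\,U''=\xi U-2U^3+O(\mu^{1/3}).$$
Suppose that along a sequence $\mu\to0$, at one value of $\xi$, we have $y\to y_\pm$ and $(U,U')$ converges. Then $(U,U')$ converges on every compact $\xi$ interval, and the limit solves
\begin{equation}\label{PII}
U''=\xi U-2U^3.
\end{equation}
Substitution in the definitions shows that $J\to\frac{2c}{b}\mathcal J$ where $\xi>0$ and $U\neq0$, and that $I\to\frac{2c}b\mathcal I$ where $\xi<0$. Here
\begin{equation}\label{JI}
\mathcal J=\frac{\big(U'-\frac1{4U}\big)^2+\big(\frac\xi2-U^2\big)^2}{\sqrt{2\xi}},\qquad
\mathcal I=\frac{U'^2+|\xi|U^2+U^4}{\sqrt{|\xi|}}.
\end{equation}

We use the following theorem of Its and Kapaev \cite{IK}; see also \cite{FIKN} and \cite[\S32.11(iii)]{DLMF}. The real solutions of \eqref{PII} exist on the whole line. They are labelled by a Stokes multiplier $S\in\mathbb C$. This multiplier is a continuous injective function of the Cauchy data at any fixed point, and it vanishes for $U=0$. As $\xi\to-\infty$,
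$$U=d\,|\xi|^{-1/4}\sin\big(\tfrac23|\xi|^{3/2}+\tfrac34d^2\log|\xi|+\mathrm{const}\big)+o(|\xi|^{-1/4}).$$
As $\xi\to+\infty$, $U$ tends to zero if $S$ is real. Otherwise
$$\varsigma U=\sqrt{\xi/2}+\rho\,(2\xi)^{-1/4}\cos\big(\tfrac{2\sqrt2}3\xi^{3/2}-\tfrac32\rho^2\log\xi+\mathrm{const}\big)+o(\xi^{-1/4}).$$
The constants are
\begin{equation}\label{conn}
\pi d^2=\log(1+|S|^2),\qquad \pi\rho^2=\log\frac{1+|S|^2}{2|\im S|},\qquad \varsigma=-\sgn\im S.
\end{equation}
These expansions may be differentiated once: \eqref{PII} gives the asymptotics of $U''$, and one interpolates between $U$ and $U''$. Consequently
\begin{equation}\label{lims}
\mathcal I(-\infty)=d^2,\qquad \mathcal J(+\infty)=\rho^2.
\end{equation}

\subsection{Proof of Proposition \ref{P2}}

Fix a large $R_0$, and let $R\ge R_0$. In each step we first let $\mu\to0$ and then $R\to\infty$.

\smallskip
\noindent\emph{Step 1: the approach.} At $t_0$ we have $w=0$. Lemma \ref{L1} gives $J=O(\eps)$ until $p=R_0k_-$. In this range $\eps\lambda=O(\mu^{1/3})$, so \eqref{en} gives $V(y)+g(X)=E_\mu+O(\mu^{1/3})$. This determines $y$ as a function of $p$ up to $o(1)$, and $dt=-dp/V'(y)$ determines the time. The solution of \eqref{S0} is given by the same quadrature. Hence we have convergence on $[t_0,t_*)$, and the layer is entered at time $t_*+o(1)$ with $y=y_-+o(1)$.

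The data $(U,U')$ at $\xi=R_0$ are bounded. By Lemma \ref{L1}, any limiting solution of \eqref{PII} satisfies $|U|\sim\sqrt{\xi/2}$ and $\mathcal J=O(\xi^{-3/4})$ as $\xi\to+\infty$. Thus $S$ is not real and $\rho=0$. By \eqref{conn}, $S=\pm i$, with the sign fixed by the side of approach. So the limit, which we call $U_-$, is unique, and its amplitude satisfies
$$\pi d_-^2=\log2.$$

\smallskip
\noindent\emph{Step 2: the flight.} Let $t_1$ be the time at which $p$ decreases through $-Rk_-$. Let $t_2$ be the first later time at which it increases through $-Rk_+$. Between them $p$ is convex, so $\lambda^2\ge R\min k_\pm$. Take $M=2c_-/b$. Since $d_-^2<1/2$, we have $I(t_1)<M/2$.

Put $p=\mu^{1/2}q$ and $t-t_1=\mu^{1/2}t'$. While $I\le M$ we have $f(x)=O(\mu/\lambda)=O(\mu^{2/3})$, and so
$$\frac{dy}{dt'}=q+O(\mu^{1/6}),\qquad \frac{dq}{dt'}=-V'(y),\qquad (y,q)|_{t'=0}\to(y_-,0).$$
The limit is a half oscillation in the potential $V$. It goes from $y_-$ to $y_+$ in a finite time $t'_*$. In between $q<0$, and at both ends $q$ has a simple zero.

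On bounded $t'$ intervals $\int dt/\lambda=O(\mu^{1/6})$, so Lemma \ref{L2} keeps $I<M$ and $x$ small. It follows that $t_2-t_1=\mu^{1/2}(t'_*+o(1))$, that $y(t_2)\to y_+$, and that
\begin{equation}\label{Imatch}
I(t_2)=I(t_1)+O(R^{-3/4})+o(1).
\end{equation}

Now use the scaling with $c=c_+$. Let $S(\mu)$ be the Stokes multiplier assigned to the exit data $(U,U')$ at $\xi=-R_0$. These data are bounded. Let $U_+$ be any limiting solution of \eqref{PII}. By \eqref{Imatch}, for all $R\ge R_0$,
$$c_+\,\mathcal I_{U_+}(-R)=c_-\,\mathcal I_{U_-}(-R)+O(R^{-3/4}).$$
By \eqref{lims}, $\pi d_+^2=\gamma\log2$. Hence
\begin{equation}\label{mod}
|S(\mu)|^2\to2^\gamma-1.
\end{equation}
In particular the exit data stay in a compact annulus around the origin.

\smallskip
\noindent\emph{Step 3: the phase.} Take $R=R_0$. The exit is transversal, so $t_2$ depends continuously on small $\mu$. The set $x=\dot x=0$ is invariant, so the curve $(x,\dot x)$, $t_0\le t\le t_2$, avoids the origin. Its total angle of rotation is therefore continuous in $\mu$.

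By \eqref{Cp}, during the flight $\ddot x+Qx=0$, where
$$Q=\frac{f'(x)}{x}\,\frac{|p|+f(x)+\mu h(x)}{\mu^2}.$$
On the middle third of the flight, which lasts a time comparable to $\mu^{1/2}$, we have $Q\ge C^{-1}\mu^{-3/2}$. By Sturm's comparison theorem, $x$ has at least a constant times $\mu^{-1/4}$ zeros there. The curve $(x,\dot x)$ can cross the axis $x=0$ only clockwise. So its total angle tends to $-\infty$.

At the exit, $U$ and $U'$ are positive multiples of $x$ and $\dot x$. A continuous argument of the exit data therefore also tends to $-\infty$. The map from the data to $S$ is a continuous injection of the plane fixing the origin, so it has degree $\pm1$ about the origin. On a compact annulus, continuous branches of $\arg S$ and of $\pm\arg(U+iU')$ then differ by a bounded amount. We let $\theta(\mu)$ be a continuous branch of $\arg S(\mu)$, and conclude that $|\theta(\mu)|\to\infty$.

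\smallskip
\noindent\emph{Step 4: the departure.} Suppose that $\theta(\mu_j)\to\theta$ modulo $2\pi$, with $\sin\theta\ne0$. By \eqref{mod}, the solutions in the exit layer converge to the solution of \eqref{PII} with $S=\sqrt{2^\gamma-1}\,e^{i\theta}$. By \eqref{conn}, it leaves on the side $\varsigma=-\sgn\sin\theta$, and $2c_+\rho^2/b=J_\theta$.

At $p=Rk_+$ we thus have
$$t\to t_*,\qquad y\to y_+,\qquad J\to\frac{2c_+}{b}\mathcal J(R),$$
and the last quantity tends to $J_\theta$ as $R\to\infty$. Apply Lemma \ref{L1} from this point, with $M=2J_\theta+2$. Until $\lambda=a/2$, the moment $J$ changes by $O(R^{-3/4})$. As in Step 1, \eqref{en} and $\dot p=-V'(y)$ now give convergence to the solution of
$$V(y)+g(x)+J_\theta|f'(x)|=V(y_+)+g(0),\qquad f'(x)\dot x=-V'(y)$$
that leaves $(0,y_+)$ at time $t_*$ on the side $\varsigma$. Differentiating the first relation gives \eqref{new}.

By Step 3 and the intermediate value theorem, every $\theta$ is attained modulo $2\pi$ along some sequence $\mu_j\to0$. This completes the proof. \qed

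\medskip
For the model of \cite{SW2}, with $V=y^2/2$, we have $\gamma=1$ and $b=2$. After the first reset the relation $\dot y=x$, which produces the time crystal equation, is replaced by
$$\dot y=x+\frac{\sqrt{8E+2}}{\pi}\,\log\frac1{|\sin\theta|}\cdot\frac{x}{|x^2-1|}.$$
The extra term vanishes only when $|\sin\theta|=1$. Any fixed positive ratio of the two masses can be reduced to \eqref{C} by rescaling $x$, so the failure of convergence does not depend on their being equal.

\section{Conclusion}

The passage from Sisyphus dynamics to time crystal Lagrangians, obtained formally in \cite{SW2,GG} for one degree of freedom, holds through the folds of the momentum map in every dimension. The limit is a symplectic flow with jumps in position. Its first correction has size $\mu\log(1/\mu)$ and is generated by \eqref{Gamma}. The asymmetry of the masses is essential. With comparable masses, a reset creates a magnetic moment of order one, and both this moment and the outgoing branch depend on a phase that diverges as $\mu\to0$.

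Our results leave some cases open. Proposition \ref{P1} does not describe the exceptional solutions that graze a fold or meet a worse singularity. Proposition \ref{P2} concerns the first reset, and excludes the phases with $\sin\theta=0$. We expect the phase to become uniformly distributed when the energy is random, which would make the limit a random process, but we have not proved this.

\end{document}
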